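\documentclass[aps,pre,onecolumn,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}
\title{Ultrasonic absorption in molecular liquids without closure approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive two properties of ultrasonic absorption from Newton's equations for a mixture of flexible interaction-site molecules with finite-range forces. No model of the memory kernels and no ergodic hypothesis is used. First, at any density, temperature and composition, the generalized absorption coefficient of Kobryn and Hirata has strictly positive weight in every frequency interval at every nonzero wave-vector, uniformly in the size of the system. In the long-wave limit the same holds separately for the shear, thermal and bulk spectra. Excess absorption is therefore present in every such liquid and in every frequency band. Second, when static correlations are short-ranged, we bound the difference between the true loss of a free sound wave and its Green--Kubo expression at zero wave-vector. If the Green--Kubo integral converges to a nonzero value, a wave of wave-number $k$ decays at the Stokes--Kirchhoff rate, diffusion included, up to times $k^{-1+\epsilon}$, and its loss over one period obeys the frequency-squared law up to a subpolynomial factor. Exponential decay over a whole absorption length is not proved.
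\end{abstract}

\maketitle

\section{Introduction}

The absorption of ultrasound is a standard probe of relaxation in liquids. In most of them it exceeds the value that follows from shear viscosity and heat conduction. The excess is traditionally described by a model chosen for the liquid at hand, such as vibrational relaxation or the two-state model of water \cite{Herzfeld,Hall}. It is natural to ask which features of absorption follow from the molecular Hamiltonian alone.

Kobryn and Hirata \cite{KH} expressed a generalized absorption coefficient $\alpha(k;\omega)$ through site-site intermediate scattering functions. To evaluate it they used memory equations, neglected the cross kernels and replaced the projected evolution by the ordinary one. They compared the result with hydrodynamics for a one-component simple liquid. Related memory-function theories exist for supercooled molecular liquids and for electrolytes \cite{Franosch,Yamaguchi}. These theories, like the earlier ones \cite{Helfand,Kadanoff} and their mode-coupling refinement \cite{Ernst}, leave two questions open. They show that dissipation is nonnegative, but not that it differs from zero in a given range of frequencies. They also give no bound on the error made when the wave-vector is set to zero in the damping.

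The known bounds do not answer these questions for a three-dimensional liquid. Fluctuation bounds on the shear and bulk viscosities assume hydrodynamics \cite{Kovtun,Martinez}. The moment bounds of Koh and Jhe \cite{Koh} assume that the stress correlation is nonnegative. Recent bounds on sound attenuation concern kinetic and relaxation models \cite{Gavassino,Serantes}. For Hamiltonian dynamics, quadratic conserved quantities give positive transport coefficients in one dimension \cite{Prosen,Doyon1}, and hydrodynamic projection describes the Euler scale, on which sound is undamped \cite{Spohn,Doyon2}.

In this paper we show that a molecular liquid has no transparent frequency band, and that its excess absorption cannot vanish on any band. We also obtain the missing error bound, for arbitrary mixtures. To our knowledge both results are new. The first rests on a rare fluctuation, a large cavity in which one or two molecules move in isolation. The use of rare regions goes back to Lifshitz and Griffiths \cite{Lifshitz,Griffiths}, and few-body motion has been used to classify conservation laws of infinite systems \cite{Gurevich}. The second result rests on the finite speed of perturbations, combined with an iteration over time scales.

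Section~\ref{sec:def} defines the system, and Section~\ref{sec:prop} states two estimates on its dynamics. Section~\ref{sec:diss} relates dissipation to spectral measures and formulates the first result, which is proved in Sections~\ref{sec:cav} and~\ref{sec:band}. The second result is derived in Section~\ref{sec:hyd}. Section~\ref{sec:sum} discusses the scope of both. The two dynamical estimates are proved in the Appendix.

\section{Definition of the system and variables}
\label{sec:def}

We consider finitely many species of molecules in a periodic cube of side $L$ and volume $V$. The index $i$ runs over all sites, and
\begin{equation}
H=\sum_i E_i,\qquad E_i=\frac{p_i^2}{2m_i}+\frac12\sum_{j\ne i}\phi_{ij}(r_{ij}).
\end{equation}
The potential $\phi_{ij}$ depends on the types of the two sites and on whether they belong to one molecule. We assume the following.

(a) Each potential is bounded below and infinite for $r\le d$, where $d>0$ may be arbitrarily small. It is twice continuously differentiable where it is finite, and tends to $+\infty$ at the boundary of that set.

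(b) Intermolecular potentials are finite for $r>d$ and vanish for $r\ge1$, which fixes the unit of length. Bond potentials diverge at a finite extension, so that the diameter of a molecule is less than $1$.

(c) For some $\kappa\ge1$ the forces $\mathbf F=-\nabla\phi$ satisfy
\begin{equation}
|\mathbf F(\br)|\le C(1+|\phi(r)|)^\kappa,\qquad
|\mathbf F(\br)-\mathbf F(\br')|\le C(1+|\phi(r)|+|\phi(r')|)^\kappa|\br-\br'|.
\label{force}
\end{equation}

These conditions admit power-law cores, attractive wells and smoothly truncated electrostatic forces. Monatomic species are included.

Brackets denote the average in the grand canonical state $\mu$, at arbitrary $\beta=1/k_{\rm B}T$ and arbitrary positive activities. We write $\la A;B\ra$ for a covariance, $\rho$ for the mass density and $c$ for the adiabatic sound velocity. The ball of radius $R$ about $\bx$ is $B(\bx,R)$. The positive constants $C$, $C'$ and $N$ may change from line to line but never depend on $L$.

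Because of the cores, a unit ball contains a bounded number of sites. The potential energy of inserting a molecule is therefore bounded below. Expanding the partition function in the molecules that meet a ball gives
\begin{equation}
\mu\{\text{no site in }B(0,R)\}\ge e^{-CR^3},\qquad R\ge1.
\label{void}
\end{equation}

A \emph{local observable} $A(\bx)$ is a function of the sites in $B(\bx,3)$ whose magnitude and Lipschitz constant are at most $C\Lambda^N$ when these sites have $E_i\le\Lambda$, $\Lambda\ge1$. Let $\chi$ be a smooth radial function of unit integral supported in the unit ball. The densities of mass, momentum and energy and their Irving--Kirkwood currents \cite{IK}, smoothed with $\chi$, are local observables.

We also use the following \emph{additive observables}:
\begin{subequations}
\label{additive}
\begin{align}
\rho_u(\bk)&=\sum_i u_i e^{i\bk\cdot\br_i},\\
\Pi_{ab}&=\sum_i\frac{p_{ia}p_{ib}}{m_i}+\sum_{i<j}r_{ij,a}F_{ij,b},\qquad \Pi_0=\tfrac13\sum_a\Pi_{aa},\\
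\mathbf J^E&=\sum_iE_i\mathbf v_i+\tfrac12\sum_{i<j}\br_{ij}\,\mathbf F_{ij}\cdot(\mathbf v_i+\mathbf v_j).
\end{align}
\end{subequations}
The complex weights $u_i$ depend only on the species and the site label. We take $\bk=(0,0,k)$ and let $L$ be a multiple of $2\pi/k$. Each of these observables is a spatial integral of local ones. It is additive over groups of molecules that are more than unit distance apart, and a translation multiplies it by a phase.

\section{Propagation of a local perturbation}
\label{sec:prop}

The first estimate says that correlations do not change outside an almost linear cone. If $A$ and $B$ are smoothed densities or currents, then for every $\epsilon>0$ and $n$
\begin{equation}
\bigl|\la A(\bx,t);B(0)\ra-\la A(\bx,0);B(0)\ra\bigr|\le C_{\epsilon,n}|\bx|^{-n}
\quad\text{for }|\bx|\ge\max(1,|t|^{1+\epsilon}).
\label{cone}
\end{equation}

The second says that inserting a few molecules has at most a polynomial effect, even in a very improbable state. Let $X$ be a random configuration and $Y$ a random group of molecules in a fixed ball about the origin. Suppose that the laws of $X$ and of $X\cup Y$ have densities at most $e^{CR^3}$ with respect to $\mu$, where $R\ge1$. Write $A(X;t)$ for the value at time $t$ of an additive observable on the trajectory starting from $X$. Then, for all $t$,
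\begin{equation}
\bigl(\mathbb E\,|A(X\cup Y;t)-A(X;t)|^2\bigr)^{1/2}\le C(R+|t|)^N.
\label{poly}
\end{equation}

\section{Energy dissipation}
\label{sec:diss}

The spectral measure $\sigma_A\ge0$ of an additive observable is defined by
\begin{equation}
\frac1V\la A(t);A^*(0)\ra=\int e^{i\omega t}\,\sigma_A(\dd\omega).
\end{equation}
Let $\sigma_k$ be the measure of the mass density, $u_i=m_i$. The generalized absorption coefficient, Eq.~(5.6) of Ref.~\cite{KH}, reads
\begin{equation}
\alpha(k;\omega)\,\dd\omega=\frac{\pi\beta\omega^4}{2k^2\rho\,c(k)}\,\sigma_k(\dd\omega),
\label{KH}
\end{equation}
where $c(k)$ is the wave-number dependent sound velocity. It is proportional to the power taken from a prescribed drive.

The conservation laws identify $\omega^4\sigma_k/k^4$ with the spectrum of the longitudinal stress at wave-number $k$. By Eq.~\eqref{cone}, this spectrum converges on $\omega\ne0$ to that of $\Pi_{zz}$ as $k\to0$. For an isotropic liquid, taking this limit and putting $k=\omega/c$ in the remaining prefactor gives the usual viscous absorption,
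\begin{equation}
\alpha_{\rm visc}(\omega)\,\dd\omega=\frac{\pi\beta\omega^2}{2\rho c^3}
\Bigl[\tfrac43\sigma_{\Pi_{xy}}(\dd\omega)+\sigma_{\Pi_0}(\dd\omega)\Bigr].
\label{visc}
\end{equation}
The second term is the excess absorption. The customary subtraction of conserved quantities from $\Pi_0$ or $\mathbf J^E$ changes their spectra only at $\omega=0$.

\medskip
\noindent\textbf{Statement I.} \emph{Assume (a)--(c). Let $A$ be $\Pi_0$, $\Pi_{xy}$, $J^E_z$, or $\rho_u(\bk)$ with $k\ne0$ and weights that are not all zero. Then for every nonempty open interval $I$}
\begin{equation}
\liminf_{L\to\infty}\sigma_A(I)>0.
\label{main1}
\end{equation}

In particular, $\alpha(k;\omega)$ and each term of Eq.~\eqref{visc} have a positive integral over every band. Since the weights are arbitrary, the whole matrix of site-site dynamic structure factors, integrated over any band, is positive definite.

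\section{Molecules in a cavity}
\label{sec:cav}

Let $Y_*(t)$ be a trajectory of finitely many molecules in empty space. Conservation of energy makes their speeds and $A(Y_*(t))$ bounded. Suppose that there is a function $f(t)$, with $\hat f(\omega)=\int f(t)e^{i\omega t}\dd t$ smooth and compactly supported in $I$, such that
\begin{equation}
s_f=\int f(t)\,A(Y_*(t))\,\dd t\ne0.
\label{signal}
\end{equation}
We show in this section that Eq.~\eqref{main1} follows. Throughout, $R$ is large, $L\ge10R$ and $\tau=R^{1/5}$.

\subsection{Lifetime of the cavity}

Choose a smooth potential $U\ge0$ with $\beta U=4\ln R$ in $B(0,R/2)$, $U=0$ outside $B(0,R)$, and $|\nabla U|\le CR^{-1}\ln R$. Put $\mathcal U=\sum_iU(\br_i)$, and let $\nu_0$ be the state proportional to $e^{-\beta\mathcal U}\mu$. The potential only prepares the initial state. The motion is always generated by $H$.

By the insertion identity \eqref{widom}, the mean number of sites in $B(0,R/2)$ under $\nu_0$ is at most $CR^3R^{-4}\le1/2$. Let $\nu$ be $\nu_0$ conditioned on this ball being empty. Together with Eq.~\eqref{void}, this gives
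\begin{equation}
\nu\le2\nu_0,\qquad \dd\nu/\dd\mu\le e^{CR^3}.
\label{nu}
\end{equation}

Let $w_t$ be the density, with respect to $\nu_0$, of the state into which $\nu_0$ evolves. We bound it by an argument of Cruzeiro \cite{Cruzeiro}. Since $\mu$ is stationary,
\[
w_t(X(t))=\exp\Bigl[\beta\int_0^t\dot{\mathcal U}(X(s))\,\dd s\Bigr].
\]
The function $\mathcal U$ is bounded, so $D=\sup_{|t|\le\tau}\|w_t\|_{L^2(\nu_0)}$ is finite. The inequalities of Jensen and Schwarz give, for $|t|\le\tau$,
\begin{equation}
\int w_t^2\,\dd\nu_0=\mathbb E_{\nu_0}w_t(X(t))
\le\frac1t\int_0^t\dd s\int e^{\beta t\dot{\mathcal U}}w_s\,\dd\nu_0
\le D\Bigl(\int e^{2\beta t\dot{\mathcal U}}\dd\nu_0\Bigr)^{1/2}.
\end{equation}
The momenta are Maxwellian under $\nu_0$. The average of $e^{2\beta t\dot{\mathcal U}}$ over them is $\exp[2\beta t^2\sum_i|\nabla U(\br_i)|^2/m_i]$, and at most $CR^3$ sites contribute to the sum. Hence
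\begin{equation}
D\le\exp(C\tau^2R\ln^2R).
\end{equation}

Let $v(s)$ be the largest speed of a site in $B(0,R/2)$, or zero if there is none, and let $m$ be the smallest mass. If a site starts outside this ball and reaches $B(0,R/4)$ by time $\tau$, then $\int_0^\tau v\,\dd s\ge R/4$. By Jensen's inequality,
\[
\frac1\tau\int_0^\tau e^{\beta mv(s)^2/8}\dd s\ge e^{\beta mR^2/128\tau^2}.
\]
The expectation of the left side is at most $D(\int e^{\beta mv^2/4}\dd\nu_0)^{1/2}\le CDR^{3/2}$. Negative times are treated in the same way. Markov's inequality and Eq.~\eqref{nu} now give
\begin{equation}
\nu\{\text{a site enters }B(0,R/4)\text{ at some }|t|\le\tau\}
\le\exp\bigl(CR^{7/5}\ln^2R-C'R^{8/5}\bigr)\le e^{-R}.
\label{life}
\end{equation}

\subsection{Contribution to the equilibrium spectrum}

Draw $X$ from $\nu$. Independently, draw $Y$ uniformly from the phase-space ball of radius $e^{-R}$ about $Y_*(0)$. By Eq.~\eqref{force} and Gronwall's inequality, the isolated trajectory of $Y$ stays within $e^{C\tau-R}$ of $Y_*(t)$ for $|t|\le\tau$. It also stays inside $B(0,R/8)$.

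Let $h^-$ and $h^+$ be the densities, with respect to $\mu$, of the laws of $X$ and $X\cup Y$. In the configuration $X\cup Y$, the group $Y$ consists of the molecules in $B(0,R/2)$ and does not interact with $X$. Thus $h^+$ equals $h^-(X)$ times the symmetrized density of $Y$, times $e^{\beta H(Y)}$, divided by the activities of the inserted molecules. Both densities are at most $e^{CR^3}$ and depend only on molecules that meet $B(0,R)$. Their difference $h=h^+-h^-$ satisfies
\begin{equation}
\la Gh\ra=\mathbb E\,[G(X\cup Y)-G(X)]
\label{insert}
\end{equation}
for every integrable observable $G$.

Take $G=\int f(t)A(t)\,\dd t$, and put $\Delta(t)=\mathbb E[A(X\cup Y;t)-A(X;t)]$. Outside the event in Eq.~\eqref{life}, the two groups do not interact for $|t|\le\tau$, and the difference inside this expectation is exactly $A(Y;t)$. On that event we use Eq.~\eqref{poly} and the Schwarz inequality. It follows that
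\begin{equation}
|\Delta(t)-A(Y_*(t))|\le
\begin{cases}
Ce^{-R/3},&|t|\le\tau,\\
C(R+|t|)^N,&|t|>\tau,
\end{cases}
\end{equation}
and therefore
\begin{equation}
|\la Gh\ra-s_f|\le Ce^{-R/3}\int|f|\,\dd t+C\int_{|t|>\tau}|f(t)|(R+|t|)^N\dd t.
\label{error}
\end{equation}
Since $R=\tau^5$ and $f$ decays faster than any power, the right side tends to zero as $R\to\infty$. We fix $R$, independently of $L$, so that $|\la Gh\ra|\ge|s_f|/2$.

The cube contains at least $V/(6R)^3$ points with mutual distances at least $3R$. Let $h_l$ be the translates of $h$ to these points. An insertion at one point does not change the function $h_l$ attached to another. Equation~\eqref{insert} then gives $\la h_l\ra=0$ and $\la h_lh_{l'}\ra=0$ for $l\ne l'$. All the numbers $|\la Gh_l\ra|$ are equal, so Bessel's inequality yields
\begin{equation}
\int|\hat f(\omega)|^2\sigma_A(\dd\omega)=\frac{\la G;G^*\ra}{V}
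\ge\frac{|\la Gh\ra|^2}{(6R)^3\la h^2\ra}\ge|s_f|^2e^{-CR^3}.
\label{bessel}
\end{equation}
This proves Eq.~\eqref{main1} under condition \eqref{signal}. No decay of static correlations was needed.

\section{Absorption in an arbitrary frequency band}
\label{sec:band}

It remains to find a trajectory that satisfies Eq.~\eqref{signal}. By (a) and (b), the internal energy of each species has a minimum. A molecule in this configuration can move by uniform translation, with any orientation.

\subsection{Nonzero wave-vector}

Take a species whose weights are not all zero, and let $\mathbf a_\gamma$ be its site positions at the minimum. There is an orientation for which
\[
u_*=\sum_\gamma u_\gamma e^{i\bk\cdot\mathbf a_\gamma}\ne0.
\]
To see this, choose a plane on which the sites have distinct projections, written as complex numbers $\zeta_\gamma$. If $\bk$ lies in this plane in the direction $\xi$, $|\xi|=1$, then
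\[
u_*=\sum_\gamma u_\gamma\exp\bigl[\tfrac{ik}2(\bar\zeta_\gamma\xi+\zeta_\gamma/\xi)\bigr].
\]
If this vanished on the unit circle, it would vanish for all $\xi\ne0$. That is impossible, because one nonzero term dominates as $\xi\to\infty$ along a generic ray.

Now choose $\omega_0\in I$ and give the molecule a velocity with $\bk\cdot\mathbf v=\omega_0$. Then $A(Y_*(t))=u_*e^{i\omega_0t}$, and $s_f=u_*\hat f(\omega_0)$ is nonzero for a suitable $f$.

The dependence on the bandwidth is explicit in this case. Let $\hat f$ be a fixed bump rescaled to $(\omega_0-\delta,\omega_0+\delta)$, so that $|f(t)|\le C_n\delta(1+\delta|t|)^{-n}$ for every $n$. With $R=\delta^{-6}$ we have $\delta\tau=\delta^{-1/5}$, and the error \eqref{error} tends to zero with $\delta$. Hence, for small $\delta$,
\begin{equation}
\liminf_{L\to\infty}\sigma_A\bigl((\omega_0-\delta,\omega_0+\delta)\bigr)\ge\exp(-C\delta^{-18}).
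\end{equation}

\subsection{Long-wave limit}

For the stress and the energy current we use a collision. Take two molecules at their minima, with sites $\mathbf a_\gamma+\mathbf z$ and $\mathbf b_{\gamma'}$. Let $r_{\gamma\gamma'}$ be the outer edge of the support of the intermolecular potential of a pair of sites. That pair can interact only when $\mathbf z$ lies in the ball of radius $r_{\gamma\gamma'}$ about $\mathbf o_{\gamma\gamma'}=\mathbf b_{\gamma'}-\mathbf a_\gamma$.

For a generic relative orientation these centers are distinct. We can then choose a unit vector $\bn$, with no zero component, for which a single pair maximizes $\bn\cdot\mathbf o_{\gamma\gamma'}+r_{\gamma\gamma'}$. For this pair set
\[
\mathbf z(t)=\mathbf o_{\gamma\gamma'}+(r_{\gamma\gamma'}-t)\bn,\qquad t\le0,
\]
and keep the second molecule at rest for $t\le0$. The molecules do not interact before $t=0$. For small $t>0$ only the selected pair interacts, and its distance $r(t)$ is strictly decreasing.

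Put $F(t)=\max_{0\le s\le t}|\phi'(r(s))|$, which is positive for $t>0$ by the definition of $r_{\gamma\gamma'}$. By Gronwall's inequality, all positions and momenta differ from their free values by $O(tF(t))$. The pair energy has the same bound. Equations~\eqref{additive} thus give
\begin{subequations}
\begin{align}
\Pi_{ab}(t)-\Pi_{ab}(0)&=-r\phi'(r)\,n_an_b+O(tF(t)),\\
J^E_z(t)-J^E_z(0)&=\tfrac12r\phi'(r)\,n_z+O(tF(t)).
\end{align}
\end{subequations}
There are arbitrarily small times at which $|\phi'(r(t))|=F(t)$, and at such times the first terms dominate. For $A=\Pi_0$, $\Pi_{xy}$ or $J^E_z$, the bounded continuous function
\[
s(t)=A(Y_*(t))-A(Y_*(0))
\]
therefore vanishes for $t\le0$ but not identically.

The Fourier transform of $s$ is the distributional boundary value of $\int_0^\infty s(t)e^{-izt}\dd t$. This function is analytic for ${\rm Im}\,z<0$ and bounded by $C/|{\rm Im}\,z|$. Such a function is identically zero if its boundary value vanishes on an interval \cite{Hormander}. Consequently there is an $f$, with $\hat f$ smooth and compactly supported in $I\setminus\{0\}$, for which $\int fs\,\dd t\ne0$. Since $\int f\,\dd t=0$, this is condition \eqref{signal}. The proof of Statement~I is complete.

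The conclusion carries over to the exact memory kernel. In a thermodynamic limit, let $\mathcal Y(k,z)$, ${\rm Im}\,z>0$, be the one-sided Fourier transform of the normalized longitudinal momentum correlation. The damping spectrum is the boundary measure of ${\rm Re}\,\mathcal Y^{-1}$. If it vanished on an interval, $\mathcal Y^{-1}$ would continue analytically through that interval with imaginary values on it. Then $\sigma_k$ would vanish between the isolated zeros of $\mathcal Y^{-1}$, contrary to Statement~I.

\section{Relation with hydrodynamics}
\label{sec:hyd}

The coefficient \eqref{KH} cannot be identified with the attenuation of a free wave simply by putting $k=\omega/c$. At small $k$ it equals $(\omega^2/2c)\,{\rm Re}\,\mathcal Y$. With the hydrodynamic form $\mathcal Y^{-1}=-i\omega+ic^2k^2/\omega+2\Gamma k^2$, its value at resonance is $c/4\Gamma$, which does not depend on frequency. We therefore study the decay of the wave itself.

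In this section we make one additional, static assumption. The equal-time covariances of the smoothed densities and currents decay faster than any power of the distance, uniformly in $L$. This is the usual property of a single fluid phase away from a critical point. The limit $L\to\infty$ is taken first, along a subsequence if necessary.

\subsection{Decay of the sound amplitude}

Let $e$, $\rho_\nu$ and $\mathbf g$ be the smoothed densities of energy, of the mass of species $\nu$, and of momentum. Let $\mathbf j_e$, $\mathbf j_\nu$ and $\pi_{ab}$ be their currents. With the equation of state $P(e,\{\rho_\nu\})$, put $b_0=\partial P/\partial e$ and $b_\nu=\partial P/\partial\rho_\nu$, and define
\begin{equation}
p=b_0e+\sum_\nu b_\nu\rho_\nu,\qquad a=g_z+\frac pc,\qquad
\mathcal J=\pi_{zz}-p+\frac1c\Bigl(b_0j_{e,z}+\sum_\nu b_\nu j_{\nu,z}-c^2g_z\Bigr).
\end{equation}
For the Fourier components $a(k)=\int e^{ikz}a(\bx)\dd\bx$, the conservation laws give exactly
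\begin{equation}
\dot a(k)=ick\,a(k)+ik\,\mathcal J(k).
\label{eom}
\end{equation}
The variance $S(k)=\la|a(k)|^2\ra/V$ equals $2\rho k_{\rm B}T+O(k^2)$, by the Maxwell distribution and the thermodynamic formula for pressure fluctuations. The surviving amplitude of the wave is
\begin{equation}
\Psi(k,t)={\rm Re}\,\frac{e^{-ickt}\la a(k,t)a^*(k,0)\ra}{\la|a(k)|^2\ra}.
\end{equation}
We compare it with the running Green--Kubo integral at zero wave-vector,
\begin{equation}
\Gamma(t)=\frac\beta{2\rho}\int_0^t\dd s\Bigl(1-\frac st\Bigr)\int\dd\bx\,\la\mathcal J(\bx,s);\mathcal J(0,0)\ra,
\qquad M(t)=\max_{s\le t}s\Gamma(s).
\end{equation}
The kinetic part of $\pi_{zz}-p$ has positive variance, so $M(1)>0$.

\medskip
\noindent\textbf{Statement II.} \emph{For every $\epsilon>0$, all sufficiently small $k>0$ and all $t\ge0$,}
\begin{equation}
\bigl|1-\Psi(k,t)-k^2t\,\Gamma(t)\bigr|\le C_\epsilon\,k^4(1+t)^{2+\epsilon}M(1+t).
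\label{main2}
\end{equation}
\emph{Convergence of $\Gamma(t)$ is not assumed.}
\medskip

To prove this, we integrate Eq.~\eqref{eom} and obtain
\begin{equation}
1-\Psi(k,t)=\frac{k^2W(k,t)}{2S(k)},\qquad
W(k,t)=\frac1V\,{\rm Var}\int_0^te^{-icks}\mathcal J(k,s)\,\dd s.
\label{W}
\end{equation}
This is an identity of Helfand's type \cite{Helfand}, with $W(0,t)=4\rho k_{\rm B}T\,t\Gamma(t)$. Stationarity and the triangle inequality give, for positive integers $n$,
\begin{equation}
0\le W(k,t)\le Ct^2,\qquad W(k,nt)\le n^2W(k,t).
\label{sub}
\end{equation}
By Eq.~\eqref{cone} and the static assumption, these relations pass to the thermodynamic limit and hold for all real $k$. Moreover, $W(k,s)=\int e^{ikz}w(z,s)\,\dd z$, where
\[
w(z,s)=\int_{-s}^s\dd u\,(s-|u|)\int\dd x\,\dd y\,\la\mathcal J(x,y,z+cu;u);\mathcal J(0,0)\ra.
\]
Both $w$ and $W$ are real, so $W$ is even in $k$. For $t\le2$ its second derivative in $k$ is bounded, which gives Eq.~\eqref{main2}.

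Now fix $t>2$ and $\eta\in(0,1)$. For $1\le s\le t$ define
\[
\ell=(2+2c)\,s\,t^\eta,\qquad \mathcal E(s)=1+\sup_k\frac{W(k,s)}{1+k^2s^2}.
\]
If $|z|\ge\ell$ and $|u|\le s$, then $|z+cu|\ge|z|/2\ge s^{1+\eta}$. Equation~\eqref{cone} and the static assumption therefore give $\int_{|z|\ge\ell}z^2|w|\,\dd z\le C$.

Let $\theta$ be a smooth cutoff equal to $1$ on $[-1,1]$. The Fourier transform of $z^2\theta(z/\ell)$ is bounded by $C\ell^3(1+\ell|k|)^{-4}$. For $|k|\le1/\ell$ the convolution theorem gives
\begin{equation}
|\partial_k^2W(k,s)|\le C+C\ell^3\int\frac{W(q,s)\,\dd q}{(1+\ell|k-q|)^4}\le C\ell^2\mathcal E(s).
\end{equation}
Taylor's formula then yields
\begin{equation}
|W(k,s)-W(0,s)|\le C\,t^{2\eta}k^2s^2\,\mathcal E(s).
\label{taylor}
\end{equation}
This also holds for $|k|>1/\ell$, since each of $W(k,s)$ and $W(0,s)$ is then at most $2k^2\ell^2\mathcal E(s)$.

The trivial bound $\mathcal E(s)\le Cs^2$ is too weak, and we improve it by iteration. Equations~\eqref{sub} and \eqref{taylor} imply
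\begin{equation}
\mathcal E(ns)\le Cn^2M(t)+Ct^{2\eta}\mathcal E(s),\qquad 1\le s\le t/n.
\label{iter}
\end{equation}
Take $n=\lceil t^\delta\rceil$ and $\eta=\delta^2$. There is an integer $j\le1/\delta$ with $1\le t/n^j<n$, and $\mathcal E(t/n^j)\le Cn^2$. Applying Eq.~\eqref{iter} $j$ times gives
\[
\mathcal E(t)\le C_\delta\,n^2t^{2\eta/\delta}M(t)\le C_\delta\,t^{4\delta}M(t).
\]
We insert this in Eq.~\eqref{taylor} at $s=t$, choose $6\delta\le\epsilon$, and use Eq.~\eqref{W}. Replacing $S(k)$ by $S(0)$ adds an error of at most $Ck^4M(t)$. This proves Statement~II.

\subsection{The classical coefficient}

Let $t_k=2\pi/ck$ be the period, and define the decrement as the largest loss during the first period, $\vartheta(k)=\max_{t\le t_k}[1-\Psi(k,t)]$. Then
\begin{equation}
\vartheta(k)=k^{2+o(1)}M(t_k),\qquad k\to0.
\label{decrement}
\end{equation}
The upper bound is immediate from Eq.~\eqref{main2}. For the lower bound put $t'=k^{-1+\epsilon}$. For $t\le t'$ the error in Eq.~\eqref{main2} is $o(k^2M(t'))$, so $\vartheta\ge k^2M(t')/2$ for small $k$. Equation~\eqref{sub} gives $M(t_k)\le Ck^{-2\epsilon}M(t')$, which completes the argument.

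Suppose now that $\Gamma(t)$ has a finite positive limit $\Gamma$. Then Eq.~\eqref{main2} gives
\begin{equation}
1-\Psi(k,t)=\Gamma k^2t\,[1+o(1)],\qquad t\to\infty,\quad t\le k^{-1+\epsilon}.
\label{rate}
\end{equation}
By Eq.~\eqref{decrement}, the loss per unit length over one period is $k\vartheta/2\pi=\omega^{2+o(1)}$, where $\omega=ck$. The loss within $n$ periods is at most $n^2\vartheta$, so the wave survives for at least $k^{-1/2+\epsilon}$ periods.

To identify $\Gamma$, use the thermodynamic identity $\rho c^2=b_0(\la e\ra+P)+\sum_\nu b_\nu\la\rho_\nu\ra$. It gives $\mathcal J=\pi_{zz}-p+c^{-1}\sum_Ab_A\hat\jmath_A$, where $A$ runs over $0$ and the species, and
\[
\hat\jmath_0=j_{e,z}-\frac{\la e\ra+P}{\rho}g_z,\qquad
\hat\jmath_\nu=j_{\nu,z}-\frac{\la\rho_\nu\ra}{\rho}g_z.
\]
At zero wave-vector the stress and these currents are uncorrelated, by inversion symmetry. If the liquid is isotropic and the separate Green--Kubo integrals converge, the rate in Eq.~\eqref{rate} corresponds to
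\begin{equation}
\alpha=\frac{\Gamma\omega^2}{c^3}=\frac{\omega^2}{2\rho c^3}
\Bigl[\tfrac43\eta_{\rm S}+\eta_{\rm V}+\frac1{c^2}\sum_{A,B}b_Ab_BL_{AB}\Bigr],
\qquad L_{AB}=\beta\int_0^\infty\!\dd t\int\!\dd\bx\,\la\hat\jmath_A(\bx,t)\hat\jmath_B(0,0)\ra.
\label{classical}
\end{equation}
Here $\eta_{\rm S}$ and $\eta_{\rm V}$ are the shear and bulk viscosities. For one component only $L_{00}=T\lambda$ remains, where $\lambda$ is the thermal conductivity, and $Tb_0^2/c^2=1/C_V-1/C_P$ in terms of the specific heats per unit mass. This is the Stokes--Kirchhoff formula. In a mixture the other terms describe diffusion and thermal diffusion \cite{Kohler}. Equation~\eqref{classical} itself is classical. The new point is its controlled relation \eqref{main2} to the Hamiltonian motion at nonzero $k$.

The properties of $W$ used above cannot fix the constant at $kt\sim1$. For $t\ge1$ they are shared by $W=2\int_0^tJ_0(kvs)\,\dd s$, with $J_0$ the Bessel function and $v$ any fixed speed. This is the variance of the integral of a stationary process whose spectral density is proportional to $|\omega|/(\omega^2-k^2v^2)^{1/2}$ on $|\omega|>|k|v$. Its ratio to $W(0,t)$ is a nonconstant function of $kt$.

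\section{Summary}
\label{sec:sum}

We have strengthened the site-site theory of ultrasonic absorption in two ways. Its generalized absorption coefficient is positive on every frequency band, for every system in the class considered. Its connection with the classical coefficient, previously examined for a simple liquid with approximate kernels, is replaced by an error bound valid for molecular mixtures.

For the \emph{viscous} mechanism, neither the shear nor the bulk spectrum has a gap. Stokes's hypothesis of zero bulk viscosity thus fails on every frequency interval, even for a monatomic liquid. No structural model is needed for this conclusion. The cavity is only a means of proof, however. The bound \eqref{bessel} is extremely small and does not estimate the measured excess absorption.

For the \emph{thermal} mechanism, the spectrum of the energy current has no gap either. Heat conduction and diffusion enter the decay of the sound amplitude with their classical weights. Cross kernels need not be neglected, and no three- or four-body static function has to be approximated at nonzero wave-vector.

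The \emph{electrokinetic} mechanism is outside the present treatment, because untruncated Coulomb forces invalidate our propagation estimates. Rigid constraints are also not covered.

Several questions remain open. We have not proved that the zero-frequency Green--Kubo integrals converge or are positive. Statement~I concerns bands, and does not exclude zeros at individual frequencies or a sharp line embedded in the spectrum. Statement~II gives the exact rate only at times shorter than a period, and the exponent over a full period. Exponential decay at times of order $k^{-2}$ requires further information about the dynamics.

\appendix
\section{Estimates on the dynamics}

We use stationarity to bound the energies along a trajectory, following Lanford \cite{Lanford}, and then compare two trajectories. Similar propagation bounds are known for anharmonic lattices \cite{Marchioro,Butta}.

\subsection{Site energies}

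For a function $G(Y,X)$ of one molecule and the rest of the system, the grand canonical state satisfies the insertion identity \cite{Widom}
\begin{equation}
\Bigl\la\sum_{Y\in X}G(Y,X\setminus Y)\Bigr\ra
=\sum_\nu z_\nu\int\dd Y\,\bigl\la G(Y,X)\,e^{-\beta[H(X\cup Y)-H(X)]}\bigr\ra,
\label{widom}
\end{equation}
where $z_\nu$ are the activities. The same identity holds in an external potential.

For any site $i$ of $Y$, the insertion energy is at least the kinetic energy of $Y$ plus $\sum_j\phi_{ij}-C$. Hence the sum of $e^{3\beta E_i/4}$ over the sites in a fixed ball has bounded mean. In particular, local observables have bounded moments of all orders.

Let $Z=\sum_i\chi_1(\br_i-\bx)e^{\beta E_i/2}$, where $\chi_1\ge0$ is a smooth cutoff equal to $1$ on the unit ball. We have $\dot E_i=\frac12\sum_j\mathbf F_{ij}\cdot(\mathbf v_i+\mathbf v_j)$. The force and $\mathbf v_i$ are bounded by a power of $1+|E_i|$, and $\mathbf v_j$ is an independent Gaussian variable. Thus $\la Z\ra+\la|\dot Z|\ra\le C$. Using $\sup_{|s|\le t}Z(s)\le Z(0)+\int_{-t}^t|\dot Z|\,\dd s$ and stationarity, we obtain
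\begin{equation}
\mu\{\text{a site in }B(\bx,1)\text{ has }E_i>\Lambda\text{ at some }|s|\le t\}\le C(1+t)e^{-\beta\Lambda/2}.
\label{energy}
\end{equation}

\subsection{Comparison of two trajectories}

Consider two trajectories whose initial data coincide in $B(\bx,r)$. A molecule outside this ball may be absent from one of them. Suppose that in both trajectories every site located in the ball has $E_i\le\Lambda$ for $|s|\le t$, where $\Lambda\ge1$. Put
\[
d_i=\min(1,|\br_i-\br_i'|+|\mathbf p_i-\mathbf p_i'|),
\]
with $d_i=1$ for an absent site. Let $\psi_i$ be the largest value of $(r-1-|\br-\bx|)_+$ over the one or two positions $\br$ of site $i$. The function $y_i=d_ie^{\psi_i}$ is absolutely continuous in time. It is at most $1$ initially and whenever $\psi_i=0$.

When $\psi_i>0$, the speed bound gives $|\dot\psi_i|\le C\Lambda^{1/2}$. If also $d_i<1$, both positions of site $i$ lie in the ball, and all its pair energies are at most $C\Lambda$. Equation~\eqref{force} then gives
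\[
|\mathbf F_{ij}-\mathbf F_{ij}'|\le C\Lambda^\kappa(d_i+d_j),
\]
where for $d_j=1$ we simply bound the two forces. Only a bounded number of sites $j$ contribute, and each has $\psi_j\ge\psi_i-2$. On the set where $d_i=1$ we have $\dot d_i=0$ almost everywhere.

Hence $|\dot y_i|\le C\Lambda^\kappa\max_jy_j$ almost everywhere on $\{\psi_i>0\}$. By Gronwall's inequality, every site that lies in $B(\bx,r/2)$ in either trajectory satisfies
\begin{equation}
d_i(s)\le\exp(C\Lambda^\kappa t-r/2+1),\qquad|s|\le t.
\label{compare}
\end{equation}

\subsection{Proof of Eq.~\eqref{cone}}

It suffices to consider large $|\bx|$. First let $B$ be odd in the momenta. Reversing the momenta of the sites in $B(0,4)$ defines a map $X\to X'$ that preserves $\mu$ and changes the sign of $B(0)$. Therefore
\[
\la A(\bx,t)B(0)\ra=\tfrac12\bigl\la[A(\bx,t;X)-A(\bx,t;X')]\,B(0)\bigr\ra.
\]
Apply Eq.~\eqref{compare} with $r=|\bx|/2$ and $\Lambda=|\bx|^\eta$, where $0<\kappa\eta<\epsilon/(1+\epsilon)$. When the energy condition holds, the difference in square brackets is exponentially small in $|\bx|$. By Eq.~\eqref{energy}, the condition fails with probability at most $C|\bx|^4e^{-\beta|\bx|^\eta/2}$. H\"older's inequality bounds the contribution of that event. The correlation is thus smaller than any inverse power of $|\bx|$, both at time $t$ and at time $0$.

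If $B$ is even, then $\partial_t\la A(\bx,t)B(0)\ra=-\la A(\bx,t)\dot B(0)\ra$. The observable $\dot B(0)$ is odd, depends only on sites in $B(0,4)$, and has bounded moments. The preceding argument applies to it, and integration over time gives the estimate. A general $B$ is the sum of its even and odd parts.

\subsection{Proof of Eq.~\eqref{poly}}

For a given trajectory, let $\Lambda\ge1$ be the least number such that
\[
E_i(s)\le\Lambda\ln(e+|\br_i(s)|)\quad\text{for all $i$ and all }|s|\le|t|.
\]
Summing Eq.~\eqref{energy} over a covering by unit balls gives $\mu\{\Lambda>u\}\le C(1+|t|)e^{-\beta u/4}$. Under a law with density at most $e^{CR^3}$, it follows that $\mathbb E\Lambda^n\le C_n(R^3+|t|)^n$ for every $n$.

Now let $\Lambda$ be the larger of the two values for $X$ and $X\cup Y$, and write $A$ as a spatial integral of local observables. For $|\bx|\ge r_*=C[\Lambda(1+|t|)]^{2\kappa}$, apply Eq.~\eqref{compare} in $B(\bx,|\bx|/2)$ with the energy bound $\Lambda\ln(e+2|\bx|)$. It gives $d_i\le e^{-|\bx|/8}$ near $\bx$, so this region contributes at most $C\Lambda^N$ to the difference of the two values of $A$. The region $|\bx|<r_*$ contributes at most $Cr_*^3(\Lambda\ln r_*)^N$. Hence
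\[
|A(X\cup Y;t)-A(X;t)|\le C[\Lambda(1+|t|)]^N,
\]
and the moment bound on $\Lambda$ gives Eq.~\eqref{poly}.

\end{document}
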